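# Liouville theorems for the Chern–Gauss–Bonnet boundary condition: all orders, the degenerate equation, and the sign of the boundary curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chu, Li and Li classified the admissible conformal metrics on a half-space with $\sigma_k=1$ and constant boundary curvature $\mathcal B_l=c\ge0$, for $2\le l\le k\le n/2$. We prove this classification in the full range $2\le l\le k\le n$. In the same range we classify the solutions of the degenerate problem $\sigma_k=0$, $\mathcal B_l=c$, for every real $c$. Nothing is assumed at infinity. Finally, we show that the classification for $\sigma_k=1$ is false for negative values of $c$ arbitrarily close to $0$.

## 1. Introduction

Let $n\ge3$, $H=\{x=(x',x_n)\in\mathbb R^n:x_n>0\}$ and $\Sigma=\partial H\cong\mathbb R^{n-1}$. For $g=e^{2v}|dx|^2$, the Schouten tensor and the mean curvature of $\Sigma$ are
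$$A[v]=e^{-2v}\Big(-\nabla^2v+\nabla v\otimes\nabla v-\tfrac12|\nabla v|^2I\Big),\qquad h[v]=-e^{-v}\partial_nv .$$
Let $\sigma_j(M)$ be the $j$-th elementary symmetric function of the eigenvalues of a symmetric matrix $M$. Put $\Gamma_j=\{M:\sigma_1(M),\dots,\sigma_j(M)>0\}$, and let $A^T$ be the tangential block of $A$. On the umbilic boundary $\Sigma$, the boundary curvature of S. Chen [Ch] is
$$\mathcal B_l[v]=\sum_{s=0}^{l-1}\alpha(l,s)\,\sigma_s(A[v]^T)\,h[v]^{2l-2s-1},\qquad \alpha(l,s)=\frac{(n-1-s)!}{(n-l)!\,(2l-2s-1)!!}. \tag{1.1}$$
This formula makes sense for all $1\le l\le n$. For $n=2l$ it is the boundary term of the Chern–Gauss–Bonnet formula.

The model solutions are
$$v(x)=-\log\big(a|x-\bar x|^2+b\big). \tag{1.2}$$
They have $A[v]=2abI$, $h[v]=-2a\bar x_n$ and $\mathcal B_l[v]=\beta_l(2ab,-2a\bar x_n)$, where
$$\beta_l(\mu,h)=\sum_{s=0}^{l-1}\alpha(l,s)\binom{n-1}{s}\mu^sh^{2l-2s-1}.$$

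We study two problems for $v\in C^2(\overline H)$:
$$\sigma_k(A[v])=e^{-pv},\quad A[v]\in\Gamma_k\ \text{ on }\overline H,\qquad \mathcal B_l[v]=c\ \text{ on }\Sigma, \tag{1.3}$$
$$\sigma_k(A[v])=0,\quad A[v]\in\overline{\Gamma}_k\ \text{ on }\overline H,\qquad \mathcal B_l[v]=c\ \text{ on }\Sigma. \tag{1.4}$$

### Previous results

For $l=1$ the boundary condition prescribes the mean curvature; see Li–Zhu [LZhu] and Li–Li [LL2]. For $l\ge2$ it is of second order, and the best results known to us are the following.

* Wei [We] classified the solutions of (1.3) for $l=k$, $p=0$ and $c>0$, assuming that $\lim_{|x|\to\infty}(v+2\log|x|)$ exists.
* Chu, Li and Li [CLL, Theorem 1.1] classified the solutions of (1.3) with no assumption at infinity, for $p,c\ge0$ and $2\le l\le k\le n/2$.
* Problem (1.4), with $l=k$ and $c>0$, has been studied for metrics that are smooth on the closed hemisphere, that is, smooth at infinity. Case and Wang [CW] proved rigidity under a pinching condition on $h$. Chen and Wei [ChW] recently removed the pinching condition, and Wu [Wu] treated $k=2$ independently.

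### New results

**Theorem 1.** *Let $2\le l\le k\le n$ and $p,c\ge0$. If $v\in C^2(\overline H)$ solves (1.3), then $p=0$ and $v$ has the form (1.2), with $a,b>0$, $\binom nk(2ab)^k=1$ and $\beta_l(2ab,-2a\bar x_n)=c$.*

This removes the restriction $k\le n/2$ from [CLL]. It includes dimension three, where that restriction leaves no case, and the Monge–Ampère case $k=n$.

**Theorem 2.** *Let $2\le l\le k\le n$ and $c\in\mathbb R$. If $v\in C^2(\overline H)$ solves (1.4), then $c\ge0$. If $c=0$, then $v$ is constant. If $c>0$, then*
$$v=-\log\big(a|x-\bar x|^2\big),\qquad a>0,\quad \bar x_n<0,\quad \alpha(l,0)(-2a\bar x_n)^{2l-1}=c .$$

This contains the theorem of Chen and Wei. It also allows an arbitrary singularity at one boundary point of the hemisphere, orders $l<k$, and either sign of $c$.

**Theorem 3.** *Let $2\le l\le k\le n$ and $\varepsilon>0$. There are $c\in(-\varepsilon,0)$ and a solution $v\in C^2(\overline H)$ of (1.3), with $p=0$, which is not of the form (1.2). Its Schouten tensor is positive definite, and its metric is the Möbius pull-back of a $C^2$ metric on the closed unit ball.*

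Thus "$c\ge0$" in Theorem 1 cannot be replaced by "$c>-\varepsilon$", even for solutions that are regular at infinity. We do not determine the full set of negative $c$ for which the classification fails.

The cases $c=0$ of Theorems 1 and 2 reduce by reflection to known theorems and are included for completeness. The cases $c>0$ follow from one more general statement.

Let $\Gamma$ be an open $O(n)$-invariant cone of symmetric matrices with
$$\Gamma_n\subset\Gamma\subset\Gamma_1,\qquad \Gamma+\overline\Gamma_n\subset\Gamma .$$
Call an $O(n)$-invariant function $F:\Gamma\to\mathbb R$ *elliptic* if each point of $\Gamma$ has a neighborhood on which, for some constants $0<\theta\le\Theta$,
$$\theta\operatorname{tr}P\le F(M+P)-F(M)\le\Theta\operatorname{tr}P\qquad(P\ge0). \tag{1.5}$$
We assume no convexity of $\Gamma$, and no concavity or homogeneity of $F$.

**Theorem 4.** *Let $\Gamma$ be as above, let $F$ be elliptic, and let $2\le l\le n$, $c>0$, $p,q\ge0$. Suppose that $v\in C^2(\overline H)$ satisfies one of*

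* **(N)** *$A[v]\in\Gamma$ and $F(A[v])=e^{-pv}$ on $\overline H$;*
* **(D)** *$A[v]\in\partial\Gamma$ on $\overline H$;*

*and that*
$$A[v]^T\in\overline\Gamma_{l-1},\qquad \mathcal B_l[v]=c\,e^{-qv}\qquad\text{on }\Sigma. \tag{1.6}$$
*Then $q=0$, and $v$ has the form (1.2) with $a>0$ and $\bar x_n<0$. In case (N), $p=0$ and $b>0$. In case (D), $b=0$.*

### Method

We use the method of moving spheres, following [LZhu, LZha, LL2, CLL]. In [CLL], the condition $k\le n/2$ keeps linear interpolations of solutions admissible, and it makes a logarithmic barrier available at the singular point. We use neither. In case (D) there is a further difficulty: the interior strong maximum principle can fail (see [LN]).

Our main tool is the barrier in Lemma 3.2. Since $c>0$, the boundary is strictly convex for $g$, so a barrier on $\Sigma$ extends to a strictly $g$-convex barrier on a thin cap. This yields a strong maximum principle and a Hopf lemma along $\Sigma$ with only degenerate ellipticity inside. The same barrier handles an isolated boundary singularity.

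The use of superharmonicity of the boundary trace comes from [We]. Its use at isolated singularities goes back to [LL1, CLN].

## 2. Preliminaries

We write $B_r^+(a)=B_r(a)\cap H$ and $B_r'(a)=B_r(a)\cap\Sigma$, omitting $a$ when $a=0$. A subscript $T$ denotes derivatives in $x'$. For a symmetric matrix $X$, $|X|$ is its operator norm, and $X=X^+-X^-$ is its decomposition into positive and negative parts.

We use the following standard facts about $\Gamma_j$. The function $\sigma_j$ has positive definite derivative on $\Gamma_j$, vanishes on $\partial\Gamma_j$, and satisfies $\sigma_j\le C\sigma_1^j$ on $\overline\Gamma_j$. Also, $M\in\overline\Gamma_k$ implies $M^T\in\overline\Gamma_{k-1}$. For every cone $\Gamma$ as above, $\overline\Gamma+\Gamma_n\subset\Gamma$ and $0\in\partial\Gamma$.

### The boundary operator

On $\Sigma$ put
$$\bar A[v]=A[v]^T+\tfrac12h[v]^2I=e^{-2v}\Big(-\nabla_T^2v+\nabla_Tv\otimes\nabla_Tv-\tfrac12|\nabla_Tv|^2I\Big).$$
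This depends only on $v|_\Sigma$. We have
$$\mathcal B_l[v]=\int_0^{h[v]}\sigma_{l-1}\big(\bar A[v]-\tfrac12t^2I\big)\,dt, \tag{2.1}$$
which is the integrated form of an identity in [We, CLL]. To verify it, put $\tau=(h^2-t^2)/2$ and use
$$\sigma_{l-1}(A^T+\tau I)=\sum_{s=0}^{l-1}\binom{n-1-s}{l-1-s}\sigma_s(A^T)\tau^{l-1-s},\qquad \int_0^h\tau^m\,dt=\frac{m!\,h^{2m+1}}{(2m+1)!!}.$$
If $A^T\in\overline\Gamma_{l-1}$, then (1.1) shows that
$$\operatorname{sign}\mathcal B_l=\operatorname{sign}h,\qquad |\mathcal B_l|\ge\alpha(l,0)|h|^{2l-1}. \tag{2.2}$$

### Inversions

Put
$$v^{x,\lambda}(y)=v(y^*)+2\log\frac{\lambda}{|y-x|},\qquad y^*=x+\frac{\lambda^2(y-x)}{|y-x|^2}.$$
The corresponding metric is the pull-back of $g$ by the inversion. Hence $A[v^{x,\lambda}](y)$ is orthogonally conjugate to $A[v](y^*)$. If $x\in\Sigma$, the same holds on $\Sigma$ for $A^T$ and $\bar A$, and $h[v^{x,\lambda}](y)=h[v](y^*)$.

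### Superharmonic functions

If $\operatorname{tr}A[v]\ge0$, then $\Delta v+\frac{n-2}2|\nabla v|^2\le0$. So both $v$ and $e^{(n-2)v/2}$ are superharmonic. If $\operatorname{tr}\bar A[v]\ge0$, then $\Delta_Tv+\frac{n-3}2|\nabla_Tv|^2\le0$, so $v|_\Sigma$ is superharmonic.

We use two classical facts in $\mathbb R^m$, $m\ge2$.

* **(S1)** Suppose a superharmonic function on a bounded open set is bounded below and has lower limit at least $\beta$ at all boundary points but one. Then it is at least $\beta$.
* **(S2)** Suppose a continuous function is superharmonic and $C^2$ up to the boundary on each side of a smooth hypersurface. If its two normal derivatives pointing away from the hypersurface have nonpositive sum, then it is superharmonic across the hypersurface.

**Lemma 2.1.** *Let $f$ be superharmonic in a punctured neighborhood of $0\in\mathbb R^m$, $m\ge2$, and let $\beta=\liminf_{x\to0}f$ be finite. There are no vectors $\xi$ and $e\ne0$ such that*
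$$f(x)\ge\beta+\xi\cdot x+|e\cdot x|-o(|x|)\qquad(x\to0).$$

*Proof.* Points are polar, so setting $f(0)=\beta$ gives a superharmonic extension. Its averages over small spheres centered at $0$ are at most $\beta$. The displayed inequality would make them larger than $\beta$. ∎

### Comparison for the degenerate equation

For $u>0$ put
$$\mathcal N[u]=\nabla^2u-\frac{|\nabla u|^2}{2u}I,\qquad\text{so that}\qquad A[-\log u]=u\,\mathcal N[u],\quad h[-\log u]=\partial_nu .$$
The operator $\mathcal N$ is homogeneous of degree one. By Cauchy–Schwarz,
$$\mathcal N[u_1+u_2]\ge\mathcal N[u_1]+\mathcal N[u_2]. \tag{2.3}$$
Also $\mathcal N[a|x-\bar x|^2+b]>0$ for $a,b>0$. The next lemma is a form of the known comparison principle (cf. [Li, LN]).

**Lemma 2.2.** *Let $\Omega$ be bounded and open, and let all functions below belong to $C^2(\Omega)$.*

1. *If $z,u>0$, $\mathcal N[z]\in\Gamma$ and $\mathcal N[u]\notin\Gamma$ in $\Omega$, then $z/u$ has no local maximum in $\Omega$.*
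2. *Suppose $A[v_1]\in\overline\Gamma$, $A[v_2]\notin\Gamma$, $v_2$ is bounded, and $\liminf_{x\to\partial\Omega}(v_1-v_2)\ge0$. Then $v_1\ge v_2$.*

*Proof.* At a local maximum of $z/u$ with value $M$ we would have $M\mathcal N[u]\ge\mathcal N[z]$, and hence $\mathcal N[u]\in\Gamma$. This proves (1).

For (2), put $z=e^{-v_1}+\varepsilon(1+|x|^2)$. By (2.3), $\mathcal N[z]\in\Gamma$. Part (1) gives $ze^{v_2}\le1+C\varepsilon$. Let $\varepsilon\to0$. ∎

## 3. A strong maximum principle along the boundary

In Sections 3 and 4, $v$ satisfies the hypotheses of Theorem 4. By (1.6) and (2.2),
$$h[v]>0,\qquad \bar A[v]\in\Gamma_{l-1}\qquad\text{on }\Sigma. \tag{3.1}$$

Fix $\lambda>0$ and put
$$D=\{x\in\overline H:0<|x|\le\lambda\},\qquad D'=B'_\lambda\setminus\{0\},\qquad V=v^{0,\lambda},\qquad w=V-v .$$
Then $w=0$ on $|x|=\lambda$. **In this section we assume that $w\ge0$ on $D$.**

We have $V(y)\ge v(y^*)$ on $D$, and $p,q\ge0$. So $V$ satisfies the following on $D$.

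* In case (N), $A[V]\in\Gamma$ and $F(A[V])\ge e^{-pV}$.
* In case (D), $A[V]\in\partial\Gamma$.
* On $D\cap\Sigma$, $A[V]^T\in\overline\Gamma_{l-1}$, $h[V]>0$ and $\mathcal B_l[V]\ge ce^{-qV}$.

Let
$$\mathcal H\varphi=\nabla^2\varphi-\nabla v\otimes\nabla\varphi-\nabla\varphi\otimes\nabla v+(\nabla v\cdot\nabla\varphi)I$$
be the Hessian with respect to $g$. Then
$$e^{2w}A[V]=A[v]-e^{-2v}\Big(\mathcal Hw-\nabla w\otimes\nabla w+\tfrac12|\nabla w|^2I\Big). \tag{3.2}$$
The same formula holds for $\bar A$, with all derivatives tangential.

The constants in the next lemma are uniform up to the singular point $0$.

**Lemma 3.1.** *There are $\delta,C>0$ such that the following hold at every point of $D$ where $w\le\delta$.*

(a) *The smallest eigenvalue of $\mathcal Hw$ is at most $C(w+|\nabla w|^2)$.*

(b) *Suppose the point lies on $\Sigma$, $\nabla_T^2w\ge S$ and $\partial_nw\ge-s$, where $s\ge0$ and $|S|+s+|\nabla_Tw|\le\delta$. Then*
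$$\operatorname{tr}S^+\le C\big(\operatorname{tr}S^-+s+w+|\nabla_Tw|\big).$$

(c) *In case (N), suppose $\nabla^2w\ge S$ and $|S|+|\nabla w|\le\delta$. Then*
$$\operatorname{tr}S^+\le C\big(\operatorname{tr}S^-+w+|\nabla w|\big).$$

*Proof.* (c) The values $M$ of $A[v]$ on $\overline D$ form a compact subset of $\Gamma$. Apply (1.5) twice, passing through $M-X^+$. This gives uniform constants $\delta_1,\theta,\Theta>0$ such that, for $|X|\le\delta_1$, we have $M-X\in\Gamma$ and
$$F(M-X)\le F(M)-\theta\operatorname{tr}X^++\Theta\operatorname{tr}X^- .$$
The function $F$ is monotone on $\Gamma$, and $F(A[V])\ge F(A[v])-Cw$. Therefore
$$A[V]\le A[v]-X,\quad |X|\le\delta_1\quad\Longrightarrow\quad\operatorname{tr}X^+\le C_1(\operatorname{tr}X^-+w). \tag{3.3}$$
By (3.2), for small $\delta$ we may take $X=e^{-2v}S-C(w+|\nabla w|)I$. This proves (c).

(a) Let $m$ be the smallest eigenvalue of $\mathcal Hw$. By (3.2),
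$$e^{2w}A[V]\le A[v]-e^{-2v}\big(m-\tfrac12|\nabla w|^2\big)I .$$
In case (D), $m>\frac12|\nabla w|^2$ would give $A[v]\in\overline\Gamma+\Gamma_n\subset\Gamma$, which is false.

In case (N), we obtain $A[V]\le A[v]-tI$ with
$$t=e^{-2V}\big(m-\tfrac12|\nabla w|^2\big)-2w|A[v]| .$$
If $t>0$, then (3.3) with $X=\min(t,\delta_1)I$ gives $\min(t,\delta_1)\le C_1w$. Taking $\delta<\delta_1/C_1$, we conclude that $t\le C_1w$ in all cases. Since $V\le v+\delta$, (a) follows.

(b) Let $\hat\sigma$ equal $\sigma_{l-1}$ on $\Gamma_{l-1}$ and $0$ elsewhere. This function is nonnegative, monotone and locally Lipschitz on all symmetric $(n-1)\times(n-1)$ matrices. Hence
$$G(M,h)=\int_0^h\hat\sigma\big(M-\tfrac12t^2I\big)\,dt\qquad(h\ge0)$$
is locally Lipschitz and nondecreasing in both variables. By (2.1), $\mathcal B_l=G(\bar A,h)$ for both $v$ and $V$.

By (3.1), the values $(M,h)$ of $(\bar A[v],h[v])$ on $\overline{B'_\lambda}$ form a compact subset of $\Gamma_{l-1}\times(0,\infty)$. For $t$ in a fixed small interval $[0,t_0]\subset[0,h]$, the matrices $M-\frac12t^2I$ stay in a compact subset of $\Gamma_{l-1}$. Near that set, $\sigma_{l-1}$ has uniformly positive definite derivative, since $l\ge2$. On the rest of $[0,h]$ we use only the monotonicity of $\hat\sigma$. For small $X$ and small $s'\ge0$, this gives uniform constants such that
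$$G(M-X,h+s')\le G(M,h)-\theta\operatorname{tr}X^++\Theta(\operatorname{tr}X^-+s'). \tag{3.4}$$

The tangential form of (3.2) gives $\bar A[V]\le\bar A[v]-X$ with $X=e^{-2v}S-C(w+|\nabla_Tw|)I$. Also
$$h[V]=e^{-w}\big(h[v]-e^{-v}\partial_nw\big)\le h[v]+Cs .$$
Consequently
$$\mathcal B_l[v]-Cw\le\mathcal B_l[V]\le G\big(\bar A[v]-X,\,h[v]+Cs\big),$$
and (3.4) gives (b). ∎

**Lemma 3.2 (barrier).** *Let $\omega=\{x'\in\Sigma:r_1<|x'-a|<r_2\}\subset D'$, where $0\le r_1<r_2$. Denote its two boundary components by $Z_0$ and $Z_1$, in either order. Suppose that $Z_1$ has positive radius, $Z_1\subset D'$, and $w>0$ on $Z_1$. Then, for some $\varepsilon_0>0$,*
$$w\ge\varepsilon_0\operatorname{dist}(\cdot,Z_0)\qquad\text{on }\omega .$$

The case $Z_0=\{0\}$ is allowed.

*Proof.* **A convex defining function.** Put $\chi=-x_n+Lx_n^2$. On $\Sigma$,
$$\mathcal H\chi=2L\,e_n\otimes e_n+\nabla v\otimes e_n+e_n\otimes\nabla v-(\partial_nv)I .$$
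Its tangential block is $-(\partial_nv)I$, which is uniformly positive on $\overline{B'_\lambda}$ by (3.1). Choose $L$ large, and then $\eta,\gamma>0$ small, so that
$$\mathcal H\chi\ge\gamma I,\qquad \chi\le-x_n/2\qquad\text{on }\{|x'|\le\lambda,\ 0\le x_n\le\eta\}.$$

**The cap.** Let $d(x')=\operatorname{dist}(x',Z_0)$. On $\omega$, this function is smooth, and for some $\Lambda$,
$$|\nabla d|=1,\qquad \nabla^2d\ge-\Lambda I,\qquad d(x')\le\Lambda(\lambda-|x'|).$$
Indeed, if $Z_0$ is the inner component, then $d=|x'-a|-r_1$ is convex and $\overline\omega\subset B'_\lambda$. If $Z_0$ is the outer component, then $r_1>0$ and $d=r_2-|x'-a|\le\lambda-|x'|$.

For $K>0$ put
$$\psi(x)=d(x')+K\chi(x),\qquad R=\{x:x'\in\omega,\ 0\le x_n<\eta,\ \psi(x)>0\}.$$
The set $R$ is relatively open in $\overline H$ and contains $\omega$. On $R$ we have $x_n<2d(x')/K$. We can therefore fix $K$ so large that:

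* $\mathcal H\psi\ge I$ on $R$;
* $R\subset D$, and $x_n\le\eta/2$ on $R$;
* $w$ has a positive lower bound on $\{x\in\overline R:x'\in Z_1\}$.

At each point of the relative boundary of $R$, either $x'\in Z_1$ or $\psi=0$.

**Comparison.** Put $\varphi=\varepsilon(e^{\kappa\psi}-1)$. We will choose $\kappa\ge1$ large, and then $\varepsilon>0$ small. For small $\varepsilon$, the lower limit of $w-\varphi$ is nonnegative at every point of the relative boundary of $R$. This includes the origin if it lies in $\overline R$, because then $\psi(0)=0$, while $w\ge0$.

Suppose $w-\varphi$ is negative somewhere in $R$. Then it attains a negative minimum at some $x\in R$. Put $E=\varepsilon e^{\kappa\psi(x)}$, so that $0\le w(x)<E$. For fixed $\kappa$ and small $\varepsilon$, we have $\kappa^2E\le1$, and the smallness conditions of Lemma 3.1 hold in the two applications below. The constants $C$ do not depend on $\kappa$, $\varepsilon$ or $x$.

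If $x_n>0$, then at $x$ we have $\nabla w=\kappa E\nabla\psi$ and
$$\mathcal Hw\ge\mathcal H\varphi=\kappa E\,\mathcal H\psi+\kappa^2E\,\nabla\psi\otimes\nabla\psi\ge\kappa EI .$$
Lemma 3.1(a) gives $\kappa\le C(1+\kappa^2E)\le2C$.

If $x_n=0$, then at $x$ we have
$$|\nabla_Tw|=\kappa E,\qquad \partial_nw\ge-K\kappa E,\qquad \nabla_T^2w\ge S:=E\big(\kappa^2\nabla d\otimes\nabla d-\kappa\Lambda I\big).$$
Lemma 3.1(b) gives $\kappa^2\le C\kappa$.

Both conclusions fail for large $\kappa$. Hence $w\ge\varphi$ on $R$, and in particular $w\ge\varepsilon\kappa d$ on $\omega$. ∎

Below, $\partial_r$ denotes the radial derivative.

**Proposition 3.3.** *One of the following holds.*

(I) *$w\equiv0$ on $D'$. In case (N), moreover, $w\equiv0$ on $D$.*

(II) *$w>0$ on $D'$, $\partial_rw<0$ on $\partial B'_\lambda$, and*
$$\liminf_{D\ni x\to0}w(x)>0. \tag{3.5}$$
*In case (N), moreover, $w>0$ on $B_\lambda^+$ and $\partial_rw<0$ on $\partial B_\lambda\cap\overline H$.*

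*Proof.* **Positivity on $\Sigma$.** Suppose $w\not\equiv0$ on the connected set $D'$. If $w$ vanished somewhere in $D'$, there would be a ball with closure in $D'$, with $w>0$ inside it and $w=0$ at a point of its boundary. At that point $\nabla_Tw=0$. This contradicts Lemma 3.2, applied with $Z_0$ the boundary of the ball. So $w>0$ on $D'$. Lemma 3.2 with $Z_0=\partial B'_\lambda$ gives $\partial_rw<0$ there.

**The singular point.** Still assuming $w\not\equiv0$ on $D'$, apply Lemma 3.2 with $Z_0=\{0\}$. It gives
$$V(x',0)\ge v(0)+\nabla_Tv(0)\cdot x'+\varepsilon_0|x'|-o(|x'|).$$
The trace of $V$ is superharmonic in $D'\subset\mathbb R^{n-1}$. By Lemma 2.1, $\liminf_{x'\to0}V(x',0)>v(0)$.

Choose $\beta>v(0)$ and $r\in(0,\lambda)$ with $V>\beta$ on $\overline{B'_r}\setminus\{0\}$. By continuity and compactness, $V+Cx_n\ge\beta$ on $\partial B_r\cap\overline H$ for large $C$. The function $V+Cx_n$ is superharmonic in $B_r^+$, and it is bounded below because $V\ge v$. By (S1), $V+Cx_n\ge\beta$ in $B_r^+$. This proves (3.5).

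**Case (N).** Suppose $B_r(a)\subset B_\lambda^+$ and $w>0$ in $B_r(a)$. Put $d=r-|x-a|$, and compare $w$ with $\varepsilon(e^{\kappa d}-1)$ on $\{r/2<|x-a|<r\}$, as in Lemma 3.2. At a negative minimum of the difference, with $E=\varepsilon e^{\kappa d}$,
$$w<E,\qquad|\nabla w|=\kappa E,\qquad\nabla^2w\ge E\big(\kappa^2\nabla d\otimes\nabla d-2\kappa r^{-1}I\big).$$
For large $\kappa$ and small $\varepsilon$ this contradicts Lemma 3.1(c). Hence $w\ge\varepsilon_0d$ on this annulus.

As usual, this estimate gives the strong maximum principle and the Hopf lemma. Either $w\equiv0$ on $D$, or
$$w>0\text{ in }B_\lambda^+,\qquad\partial_rw<0\text{ on }\partial B_\lambda\cap H,\qquad\partial_nw>0\text{ on }D'. \tag{3.6}$$
It remains to show that (3.6) is incompatible with $w\equiv0$ on $D'$. In that situation, $\bar A[V]=\bar A[v]$ and $0<h[V]<h[v]$ on $D'$. The integrand in (2.1) is positive for $0\le t<h[v]$. Hence $\mathcal B_l[V]<\mathcal B_l[v]=ce^{-qV}$, a contradiction. ∎

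## 4. Proof of Theorem 4

### Step 1. Starting the spheres

Since $\partial_nv<0$ on $\Sigma$, (S2) shows that the even extension of $e^{(n-2)v/2}$ is a positive superharmonic function on $\mathbb R^n$. Comparison with a multiple of $|y|^{2-n}$ outside the unit ball gives
$$\ell:=\liminf_{\overline H\ni y\to\infty}\big(v(y)+2\log|y|\big)>-\infty .$$
For $x\in\Sigma$, the function $w_{x,\lambda}=v^{x,\lambda}-v$ can be written in two ways:
$$w_{x,\lambda}(y)=\big(v(y^*)+\log|y^*-x|\big)-\big(v(y)+\log|y-x|\big), \tag{4.1}$$
$$w_{x,\lambda}(y)=\big(v(y^*)+2\log|y^*-x|\big)-2\log\lambda-v(y). \tag{4.2}$$
In particular,
$$\liminf_{y\to x}w_{x,\lambda}(y)=\ell-2\log\lambda-v(x). \tag{4.3}$$

Choose $r_0$ such that $v(y)+\log|y-x|$ increases along rays from $x$ for $|y-x|\le r_0$. Let $0<|y-x|\le\lambda\le r_0$. If $|y^*-x|\le r_0$, then $w_{x,\lambda}(y)\ge0$ by (4.1). If $|y^*-x|\ge r_0$, the first term of (4.2) is bounded below independently of $y$ and $\lambda$. So $w_{x,\lambda}(y)>0$ when $\lambda$ is small. Thus
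$$\bar\lambda(x)=\sup\Big\{\mu>0:\ w_{x,\lambda}\ge0\text{ on }\overline{B^+_\lambda(x)}\setminus\{x\}\text{ for all }0<\lambda<\mu\Big\}\in(0,\infty]$$
is well defined.

### Step 2. If $\bar\lambda(x)<\infty$, then alternative (I) holds for $w_{x,\bar\lambda(x)}$

Translate so that $x=0$, and omit $x$ from the notation. By continuity, $w_{\bar\lambda}\ge0$ on $\overline{B^+_{\bar\lambda}}\setminus\{0\}$. Suppose alternative (II) of Proposition 3.3 holds.

There are $\lambda_i\downarrow\bar\lambda$ and $y_i\in\overline H$ with $0<|y_i|<\lambda_i$ and $w_{\lambda_i}(y_i)<0$. By (3.5), (4.2) and (4.3), $w_{\lambda_i}>0$ on a fixed punctured neighborhood of $0$ for all large $i$. In case (D) we may take $y_i\in\Sigma$. Indeed, if $w_{\lambda_i}\ge0$ on $B'_{\lambda_i}\setminus\{0\}$, Lemma 2.2(2) gives $w_{\lambda_i}\ge0$ in $B^+_{\lambda_i}$.

Along a subsequence, $y_i\to y\ne0$ and $w_{\bar\lambda}(y)\le0$. By (II), $|y|=\bar\lambda$. Since $w_{\lambda_i}$ vanishes on $\partial B_{\lambda_i}$, the mean value theorem on the radial segment from $y_i$ to that sphere gives $\partial_rw_{\bar\lambda}(y)\ge0$ in the limit. This contradicts (II).

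### Step 3. The boundary metric is round

Suppose $\bar\lambda\equiv\infty$. Given distinct $y,z\in\Sigma$, take $x=y+t(y-z)$ with $t>0$, and $\lambda^2=|x-y||x-z|$. Then $y^*=z$, and (4.1) gives $v(z)+\log(1+1/t)\ge v(y)$. Letting $t\to\infty$ shows that $v|_\Sigma$ is constant. This contradicts (3.1).

So $\bar\lambda$ is finite at some point. By Step 2 and (4.3), $\ell<\infty$. Then (4.3) shows that $\bar\lambda$ is finite everywhere. By Step 2, and because inversion is an involution, every $x\in\Sigma$ satisfies
$$v^{x,\bar\lambda(x)}=v\ \text{ on }\Sigma\setminus\{x\},\qquad \bar\lambda(x)^2=e^{\ell-v(x)}. \tag{4.4}$$
In case (N), the first identity holds on $\overline H\setminus\{x\}$.

We use the following lemma ([LZhu, Lemma 2.5], [LZha, Lemma 11.1]). *If $f\in C^1(\mathbb R^m)$, and for every $x\in\mathbb R^m$ there is $\lambda(x)>0$ with $f^{x,\lambda(x)}=f$, then $e^{-f}=a(|\cdot-x_0|^2+d^2)$ for some $a,d>0$ and $x_0\in\mathbb R^m$.* It gives
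$$e^{-v(x',0)}=a\big(|x'-x_0|^2+d^2\big). \tag{4.5}$$
Letting $y\to\infty$ in the first identity of (4.4) gives $\bar\lambda(x)^2=|x'-x_0|^2+d^2$. Hence the spheres $\partial B_{\bar\lambda(x)}(x)$ are exactly the spheres through the two points $x^\pm=(x_0,\pm d)$.

Inversion in $\partial B_{2d}(x^-)$ maps $H$ onto $B_{2d}(x^+)$ and fixes $x^+$. Follow it by the translation and dilation taking this ball to the unit ball $B$. The metric $g$ becomes $e^{2\tilde v}|dx|^2$ on $\overline B\setminus\{e\}$, where $e\in\partial B$ is the image of $\infty$. At corresponding points,
$$\tilde v=v+2\log|x-x^-|+\text{const}. \tag{4.6}$$
By (4.5), $\tilde v$ is constant on $\partial B\setminus\{e\}$. The spheres through $x^\pm$ become the hyperplanes through $0$ that do not contain $e$.

### Step 4. Conclusion in case (N)

We have
$$F(A[v^{x,\lambda}])(y)=(\lambda/|y-x|)^{2p}e^{-pv^{x,\lambda}(y)}.$$
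Since $v^{x,\bar\lambda(x)}=v$, this forces $p=0$. Moreover, $\tilde v$ is invariant under reflection in a dense set of hyperplanes through $0$, so it is radial in $B$.

Write $e^{-\tilde v}=u(r)$. The radial and tangential eigenvalues of $A=A[\tilde v]$ are
$$\mu=uu''-\tfrac12(u')^2,\qquad \tau=\frac{uu'}r-\tfrac12(u')^2,$$
and
$$\tau'=(\mu-\tau)\Big(\frac1r-\frac{u'}u\Big).$$
At the origin, $A=\tau_0I$ for some $\tau_0$. Let $r_0$ be the supremum of the radii $r\in[0,1)$ such that $A=\tau_0I$ on $\{|x|\le r\}$. Suppose $r_0<1$.

For $r$ slightly larger than $r_0$, the matrix $X=A-\tau_0I$ is small. We have $\tau_0I+X^+=A+X^-$ and $F(A)=F(\tau_0I)=1$. By (1.5), $\operatorname{tr}X^+$ and $\operatorname{tr}X^-$ are comparable. Hence $\mu-\tau_0=-\gamma(r)(\tau-\tau_0)$ with $0\le\gamma(r)\le C$. It follows that
$$\frac d{dr}(\tau-\tau_0)^2=-2(1+\gamma)\Big(\frac1r-\frac{u'}u\Big)(\tau-\tau_0)^2\le C(\tau-\tau_0)^2 .$$
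By Gronwall's inequality, $\tau=\mu=\tau_0$ slightly beyond $r_0$, a contradiction.

Thus $\mu\equiv\tau$, which says $u''=u'/r$. So $u$ is an affine function of $r^2$. Under Möbius pull-back of the metric $u^{-2}|dx|^2$, functions $u$ in the span of $1,x_1,\dots,x_n,|x|^2$ remain in that span. With (4.5), this shows that $v$ has the form (1.2) with $a>0$. Since $2abI\in\Gamma\subset\Gamma_1$, we have $b>0$.

### Step 5. Conclusion in case (D)

Here we must exclude a singularity at $e$. Subtracting a constant from $\tilde v$ changes neither the equation nor the sign of the mean curvature. Put $\xi=\tilde v+\log|x|$. We may then assume
$$A[\tilde v]\in\partial\Gamma\ \text{ in }B,\qquad \tilde v=0\ \text{ and }\ \partial_r\xi>0\ \text{ on }\partial B\setminus\{e\}.$$
The last inequality is $h>0$. Applying (S1) to $e^{(n-2)\tilde v/2}$ gives $\tilde v\ge0$ in $B$.

Extend $\tilde v$ outside $B$ by $\tilde v^{0,1}$, which amounts to setting $\xi(x)=\xi(x/|x|^2)$. By (S2), the extension is superharmonic on $\mathbb R^n\setminus\{e\}$.

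We claim that $\xi\le0$ in $B\setminus\{0\}$. The function $m(r)=\max_{|x|=r}\xi$ is locally Lipschitz on $(0,1)$ and tends to $-\infty$ as $r\to0$. If it is positive somewhere, there is a point of differentiability $s$ with $m(s)>0$ and $m'(s)>0$. Choose $\vartheta\in\partial B$ with $\xi(s\vartheta)=m(s)$. Since $\xi(x)\le m(|x|)$, we have $\nabla\xi(s\vartheta)=m'(s)\vartheta$.

On the closed annulus $\sqrt s\le|x|\le1$, consider the $C^2$ function
$$\zeta(x)=\tilde v^{\,0,\sqrt s}(x)-m(s)=\xi\big(sx/|x|^2\big)-m(s)-\log|x| .$$
It satisfies $A[\zeta]\in\partial\Gamma$. On the inner sphere, $\zeta=\tilde v-m(s)<\tilde v$. On the outer sphere, $\zeta\le0$. Since $\tilde v\ge0$ in $B$, Lemma 2.2(2) gives $\tilde v\ge\zeta$ in the annulus.

Expand $\zeta$ at $\vartheta$, and use the symmetry of $\xi$ for points outside $B$. For all $x\ne e$ near $\vartheta$ we obtain
$$\tilde v(x)\ge-\vartheta\cdot(x-\vartheta)+s\,m'(s)\,\big|\vartheta\cdot(x-\vartheta)\big|-C|x-\vartheta|^2 .$$
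Since $\tilde v=0$ on $\partial B\setminus\{e\}$, it follows that $\liminf_{x\to\vartheta}\tilde v=0$. This contradicts Lemma 2.1, whether or not $\vartheta=e$. The claim is proved.

We now have $0\le\tilde v\le-\log|x|$ in $B$. So $\tilde v$ tends to $0$ at every point of $\partial B$, including $e$. Lemma 2.2(2), with $v_1=0$ and $v_2=\tilde v$, gives $\tilde v\equiv0$ in $B$. By (4.6), $v=-\log(a|x-x^-|^2)$.

Finally, in both cases $h[v]>0$ gives $\bar x_n<0$. The curvature $\mathcal B_l[v]$ is constant while $v|_\Sigma$ is not, so $q=0$. ∎

## 5. Proofs of Theorems 1 and 2

In both theorems, $A[v]^T\in\overline\Gamma_{k-1}\subset\overline\Gamma_{l-1}$. The interior condition in (1.4) says that $A[v]\in\partial\Gamma_k$.

**The case $c>0$.** Apply Theorem 4 with $\Gamma=\Gamma_k$, $F=\sigma_k$ and $q=0$. Substituting (1.2) into the equations gives the relations between the parameters.

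**The case $c=0$.** By (2.2), $\partial_nv=0$ on $\Sigma$. The even extension of $v$ is therefore a $C^2$ solution on $\mathbb R^n$. The conclusions follow from two known theorems.

* If $v\in C^2(\mathbb R^n)$, $A[v]\in\Gamma_k$ and $\sigma_k(A[v])=e^{-pv}$ with $p\ge0$, then $p=0$ and $v$ has the form (1.2) with $a,b>0$ [LL1].
* If $v\in C^2(\mathbb R^n)$ and $A[v]\in\partial\Gamma_k$, then $v$ is constant [Li, Theorem 1.4].

**Problem (1.4) has no solution for $c<0$.** In this case the boundary operator has the wrong monotonicity in $\bar A$, so Section 3 does not apply. We use instead the gradient estimate of Li and Nguyen [LN, Theorem 1.5]. After scaling, it states that *a $C^2$ solution of $A[v]\in\partial\Gamma_k$ in $B_r(x)$ satisfies $|\nabla v(x)|\le C(n,k)/r$.*

Suppose $v$ solves (1.4) with $c<0$. Put $u=e^{-v}$ and $u^{x,\lambda}=\exp(-v^{x,\lambda})$. The constants $K,\kappa_0,\kappa_1,C_1,C_2$ below are positive and depend only on $n,k,l,c$.

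*Step 1. Three estimates.* By (2.2), $-K\le\partial_nu<0$ on $\Sigma$. By (2.1) and the inequality $\sigma_{l-1}\le C\sigma_1^{l-1}$, we have $|c|\le CK(\operatorname{tr}\bar A)^{l-1}$. Hence
$$\tfrac12\Delta_T(u^2)\ge u\Delta_Tu\ge\operatorname{tr}\bar A\ge\kappa_0 .$$
The maximum principle for $u^2-\frac{\kappa_0}{n-1}|x'-y|^2$ gives
$$\max_{|x'-y|\le t}u(x',0)\ge\kappa_1t\qquad(y\in\mathbb R^{n-1},\ t>0). \tag{5.1}$$

Next, we show that
$$u(y,0)\le2\max_{|x'-y|=t}u(x',t)\qquad(y\in\mathbb R^{n-1},\ t\ge0). \tag{5.2}$$
This is trivial for $t=0$. For $t>0$, let $b=(y,2t)$. Inversion in $\partial B_{2t}(b)$ fixes $(y,0)$ and maps $\{x_n\le0\}$ into $\overline H$. Thus $U=u^{b,2t}$ is $C^2$ on $\{x_n\le0\}$, with $\mathcal N[U]\in\overline\Gamma_k$. Since $k\ge2$, we have $\Delta_TU\ge\operatorname{tr}\mathcal N[U]^T\ge0$ on $\Sigma$. On the sphere $|x'-y|=2t$,
$$U(x',0)=2u\big(y+\tfrac12(x'-y),\,t\big).$$
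The maximum principle on $B'_{2t}(y)$ gives (5.2).

The gradient estimate gives $|\nabla\log u|\le C/t$ on $\{x_n=t\}$. Combining it with (5.1) and (5.2), we get
$$\kappa_1t\le2\max_{|x'-y|\le2t}u(x',t)\le Cu(y,t).$$
Therefore
$$x_n\le C_1u(x)\qquad\text{on }\overline H. \tag{5.3}$$

*Step 2. Normalization.* Put $C_2=4+4KC_1$, and fix $L>2C_1+2C_2/\kappa_1$. Let $\varepsilon>0$ be small, depending only on these constants.

The function $u+\varepsilon^2|x|$ attains its minimum on $\overline H$ at some point $\hat x$. Then $u(x)\ge u(\hat x)-\varepsilon^2|x-\hat x|$. Problem (1.4) is invariant under horizontal translations and under $u\mapsto s^{-1}u(s\,\cdot)$. Taking $s=u(\hat x)$, we may assume that
$$\hat x=(0,t),\qquad u(\hat x)=1,\qquad u(x)\ge1-\varepsilon^2|x-\hat x|\ \text{ on }\overline H. \tag{5.4}$$
By (5.3), $0\le t\le C_1$.

*Step 3. Comparison with an inversion.* Let $a=(a',0)$ with $0<|a'|\le L$, and put $R=\sqrt2\,|\hat x-a|$. Define
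$$Q=(1+\varepsilon Kx_n)^2+\varepsilon^2K^2|x'|^2+\varepsilon^2,\qquad z=Q+\varepsilon u^{a,R}.$$
Since $\mathcal N[Q]>0$, (2.3) gives $\mathcal N[z]\in\Gamma_k$ on $\overline H\setminus\{a\}$. On $\Sigma\setminus\{a\}$ we have $\partial_nz\ge2\varepsilon K-\varepsilon K>0$. By (S2), the even extensions of $-\log z$ and $z^{-(n-2)/2}$ are superharmonic on $\mathbb R^n\setminus\{a\}$. Applying (S1) to the second function on a punctured ball shows that $z$ is bounded near $a$. Hence
$$M=\sup\big\{z(x)/u(x):x\in\overline{B_R^+(a)}\setminus\{a\}\big\}<\infty .$$

By Lemma 2.2(1), $M$ is not attained in $B_R^+(a)$. It is not attained on $B'_R(a)\setminus\{a\}$, because $\partial_n(z/u)>0$ there.

Nor can $M$ equal $\limsup_{x\to a}z/u$. If it did, the even extension $f$ of $-\log z$ would satisfy
$$f(x)\ge v(x',|x_n|)-\log M\ \text{ near }a,\qquad\liminf_{x\to a}f=v(a)-\log M .$$
Since $\partial_nv(a)>0$, this contradicts Lemma 2.1.

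So $M$ is attained on $|x-a|=R$, where $u^{a,R}=u$. There $Q\le1+2\varepsilon Kx_n+C_L\varepsilon^2$, with $C_L$ depending only on $L,K,C_1$. By (5.3) and (5.4), for small $\varepsilon$,
$$M\le\varepsilon+2\varepsilon KC_1+\frac{1+C_L\varepsilon^2}{1-C_L\varepsilon^2}\le1+\tfrac12C_2\varepsilon .$$
On the other hand,
$$M\ge z(\hat x)\ge1+\varepsilon u^{a,R}(\hat x)=1+\tfrac12\varepsilon\,u(-a',2t).$$

Thus $u(y,2t)\le C_2$ for $0<|y|\le L$, and by continuity also for $y=0$. By (5.2), $u(y,0)\le2C_2$ for $|y|\le L-2C_1$. Now (5.1) gives $\kappa_1(L-2C_1)\le2C_2$, contrary to the choice of $L$. ∎

## 6. Proof of Theorem 3

We bifurcate from spherical caps slightly larger than a hemisphere, by a Lyapunov–Schmidt reduction. Bifurcation was used for the problem $\sigma_k=0$ on other manifolds in [CMW].

For $\rho\in(0,\pi)$, consider on the closed unit ball $\overline B$ the metric
$$g_\rho=\Big(\frac{2\tau}{1+\tau^2|x|^2}\Big)^2|dx|^2,\qquad\tau=\tan(\rho/2).$$
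In the coordinate $r=2\arctan(\tau|x|)\in[0,\rho]$, it equals $dr^2+\sin^2r\,g_S$, where $S=\mathbb S^{n-1}$. It has $A=\frac12I$, $h=\cot\rho$ and $\bar A=\frac12\csc^2\rho\,I$. On the ball, $\mathcal B_l$ is again defined by (1.1), and (2.1) holds with $\bar A=A^T+\frac12h^2I$.

### The linearization

For metrics $e^{2\phi}g_\rho$, the first variations at $\phi=0$ are
$$\delta A=-\nabla^2_{g_\rho}\phi-\phi I,\qquad \delta h=\partial_r\phi-\phi\cot\rho,\qquad \delta\bar A=-\csc^2\rho\,(\nabla_S^2\phi+\phi I).$$
Let $\mathcal X\subset C^{2,1/2}(\overline B)$ and $\mathcal Y\subset C^{0,1/2}(\overline B)\times C^{0,1/2}(S)$ be the subspaces of functions invariant under $O(n-1)\times O(1)$. Define the smooth map $\mathcal F:(0,\pi)\times\mathcal X\to\mathcal Y$ by
$$\mathcal F(\rho,\phi)=\left(-\frac{\sigma_k(A_{e^{2\phi}g_\rho})-\sigma_k(\frac12I)}{2^{1-k}\binom{n-1}{k-1}},\ \ \frac{\mathcal B_l(e^{2\phi}g_\rho)-\beta_l(\frac12,\cot\rho)}{2^{1-l}\binom{n-1}{l-1}}\right).$$
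Then $\mathcal F(\rho,0)=0$. By (2.1), its derivative in $\phi$ at $0$ is
$$\mathcal L_\rho\phi=\Big((\Delta_{g_\rho}+n)\phi,\ \ \partial_r\phi-\phi\cot\rho-J(\rho)(\Delta_S+n-1)\phi\Big),$$
where
$$J(\rho)=\frac{2(l-1)}{(n-1)\sin^2\rho}\int_0^{\cot\rho}(\csc^2\rho-t^2)^{l-2}\,dt .$$
Since $l\ge2$, $J(\rho)$ has the sign of $\cos\rho$.

For $\rho\ne\pi/2$, the map
$$\phi\mapsto\big(\Delta_{g_\rho}\phi,\ J(\rho)(1-\Delta_S)(\phi|_S)\big)$$
is an isomorphism from $\mathcal X$ to $\mathcal Y$. To invert it, solve first on $S$ and then solve a Dirichlet problem, using Schauder theory. The operator $\mathcal L_\rho$ differs from this map by a compact operator. So $\mathcal L_\rho$ is Fredholm of index zero.

### Separation of variables

The invariant functions in $L^2(S)$ have an orthonormal basis $Y_0,Y_2,Y_4,\dots$, with one zonal spherical harmonic of each even degree. They satisfy
$$-(\Delta_S+n-1)Y_j=\nu_jY_j,\qquad\nu_j=(j-1)(j+n-1).$$
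If $(\Delta_{g_\rho}+n)\phi=0$, then the $Y_j$-coefficient of $\phi$ is a bounded solution of
$$f''+(n-1)\cot r\,f'+\Big(n-\frac{j(j+n-2)}{\sin^2r}\Big)f=0 .$$
The indicial roots at $0$ are $j$ and $2-n-j$. So this coefficient is a multiple of the regular solution $f_j=r^j(1+O(r^2))$, which is analytic on $(0,\pi)$.

For $j=0$ we have $f_0=\cos r$. The boundary component of $\mathcal L_\rho f_0$ is
$$-\csc\rho-(n-1)J(\rho)\cos\rho<0. \tag{6.1}$$

For $j\ge2$, as long as $f_j>0$, put
$$y_j=\frac{\sin r}{\nu_j}\Big(\frac{f_j'}{f_j}-\cot r\Big).$$
The equation for $f_j$ becomes
$$\sin r\;y_j'=1-\nu_jy_j^2-ny_j\cos r,\qquad y_j(0+)=\frac1{j+n-1}.$$
The right side is positive when $y_j=0$. When $y_j=1/(j-1)$, it equals $-n(1+\cos r)/(j-1)<0$. So $y_j$ stays between these two values. In particular $f_j$ never vanishes on $(0,\pi)$, and
$$0<y_j<\frac1{j-1}\qquad\text{on }(0,\pi). \tag{6.2}$$
Moreover,
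$$y_j<y_i\quad\text{on }(0,\pi)\qquad\text{for }j>i\ge2. \tag{6.3}$$
Indeed, this holds near $0$, and at a first point of equality we would have $y_j'<y_i'$, which is impossible.

For even $j\ge2$,
$$\mathcal L_\rho\Big(\frac{f_j(r)}{f_j(\rho)}Y_j\Big)=\big(0,\ \nu_jD_j(\rho)Y_j\big),\qquad D_j(\rho)=\frac{y_j(\rho)}{\sin\rho}+J(\rho). \tag{6.4}$$

Fix any $\rho_1\in(\pi/2,\pi)$. Since $J(\rho_1)<0$, (6.2) gives an even $j\ge2$ with $D_j(\rho_1)<0$. Also $D_j(\pi/2)>0$. As $D_j$ is analytic, it has an isolated zero $\rho_*\in(\pi/2,\rho_1)$ at which it changes sign. By (6.3),
$$D_i(\rho_*)\ne0\qquad\text{for all even }i\ge2,\ i\ne j. \tag{6.5}$$

### The reduction

For $(\phi,t)\in\mathcal X\times\mathbb R$, consider the system
$$\mathcal F(\rho,\phi)=(0,tY_j),\qquad\int_S\phi\,Y_j=s, \tag{6.6}$$
with parameters $(\rho,s)$ near $(\rho_*,0)$. Its linearization in $(\phi,t)$ at $\rho=\rho_*$, $(\phi,t)=(0,0)$, is Fredholm of index zero.

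This linearization is injective. Suppose $\mathcal L_{\rho_*}\phi=(0,tY_j)$ and $\int_S\phi Y_j=0$. By (6.1) and (6.5), all coefficients of $\phi$ other than the $j$-th vanish. The $j$-th is a multiple of $f_j$ that vanishes at $\rho_*$, so it is zero too. Hence $\phi=0$ and $t=0$.

The implicit function theorem gives a smooth solution $(\phi(\rho,s),t(\rho,s))$ of (6.6), with $\phi(\rho,0)=0$ and $t(\rho,0)=0$. Differentiate (6.6) in $s$ at $s=0$. For $\rho$ near $\rho_*$, the resulting linear system has a unique solution, and (6.4) gives
$$\partial_st(\rho,0)=\nu_jD_j(\rho).$$
Choose $\rho_-<\rho_*<\rho_+$ in $(\pi/2,\rho_1)$, close to $\rho_*$, so that $D_j(\rho_-)D_j(\rho_+)<0$. For every small $s\ne0$, the numbers $t(\rho_-,s)$ and $t(\rho_+,s)$ have opposite signs. Hence $t(\rho,s)=0$ for some $\rho\in(\rho_-,\rho_+)$.

For this $\rho$, the metric $\hat g=e^{2\phi(\rho,s)}g_\rho$ satisfies
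$$\sigma_k(A_{\hat g})=\sigma_k(\tfrac12I),\qquad \mathcal B_l(\hat g)=\beta_l(\tfrac12,\cot\rho)\in\big(\beta_l(\tfrac12,\cot\rho_1),\,0\big).$$
For small $s$, $A_{\hat g}$ is close to $\frac12I$ and so is positive definite.

Write $\hat g=u^{-2}|dx|^2$. The function $u$ is even under $x\mapsto-x$. It is not radial, because $\int_S\phi Y_j=s\ne0$. So $u$ is not in the span of $1,x_1,\dots,x_n,|x|^2$.

Let $\gamma=\sigma_k(\frac12I)^{1/(2k)}$, and pull $\gamma^2\hat g$ back to $\overline H$ by a Möbius map. This gives a solution of (1.3) with
$$p=0,\qquad c=\gamma^{1-2l}\beta_l(\tfrac12,\cot\rho)<0,$$
which is not of the form (1.2). If $\rho_1$ is close enough to $\pi/2$, then $c>-\varepsilon$. ∎
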